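\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{defn}{Definition}
\newtheorem*{question}{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Almost Intersecting Families are Larger than Conjectured}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is \emph{$(\le\ell)$-almost intersecting} if each of its
members is disjoint from at most $\ell$ members. Let $f(n,\ell)$ be the
largest size of such a family of subsets of an $n$-element set. Gerbner,
Lemons, Palmer, Patk\'os and Sz\'ecsi found $f(n,1)$ and $f(n,2)$, and
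conjectured that $f(n,\ell)=f(n,2)$ whenever $\ell\ge2$ is fixed and $n$
is large.

We show that the conjecture fails for every $\ell\ge3$, and we find how
$f(n,\ell)$ depends on $\ell$. As $\ell\to\infty$, uniformly in
$n\ge2\ell$,
\[
f(n,\ell)=2^{n-1}+\frac12\binom{n}{\lfloor n/2\rfloor}
\left(1+(1+o(1))\frac{\ell}{n-\ell}\right).
\]
\end{abstract}

A family $\cA\subset\cP([n])$ is \emph{intersecting} if no two of its
members are disjoint. Such a family contains at most one set from each
complementary pair, and so has at most $2^{n-1}$ members. In any larger
family some pairs must be disjoint, and Frankl~\cite{Frankl} and
Ahlswede~\cite{Ahlswede} showed that the total number of such pairs can be
minimised by choosing the sets to be as large as possible.

Gerbner, Lemons, Palmer, Patk\'os and Sz\'ecsi~\cite{GLPPS} asked what
happens if we instead limit the number of disjoint pairs involving any one
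set. They called $\cA$ \emph{$(\le\ell)$-almost intersecting} if for each
$A\in\cA$ there are at most $\ell$ sets $B\in\cA$ with $A\cap B=\emptyset$.
(For families of sets of one fixed size, see also Scott and
Wilmer~\cite{SW}.) We write $f(n,\ell)$ for the maximum size of a
$(\le\ell)$-almost intersecting family in $\cP([n])$, and throughout we put
\[
M=\binom{n}{\lfloor n/2\rfloor}.
\]

They solved the problem for $\ell=1$ and $\ell=2$. In the second case the
answer is
\[
f(n,2)=2^{n-1}+\begin{cases}
\frac12\binom{n}{n/2}&\text{if $n$ is even,}\\[2pt]
\binom{n-1}{(n-1)/2}&\text{if $n$ is odd,}
\end{cases}
\]
which is $2^{n-1}+\frac M2(1+O(1/n))$. It is attained by the sets of size
at least $n/2$ together with, when $n$ is odd, the sets of size $(n-1)/2$
that avoid a fixed point. They conjectured that these families remain
optimal for every fixed $\ell\ge2$ once $n$ is large enough.

In the other direction, Katona and Nagy~\cite{KN} used bounds for fork-free
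families (see~\cite{DK,Thanh}) to show that, for fixed $\ell$,
\[
f(n,\ell)\le 2^{n-1}+\frac M2\left(1+\frac{2(\ell-1)}{n}+O(n^{-2})\right).
\]
So the question is what belongs in place of $2(\ell-1)$. According to the
conjecture it is a bounded quantity. Our main result shows that it is
asymptotically $\ell$. The result also allows $\ell$ to grow with $n$, all
the way up to $n/2$.

\begin{theorem}\label{t:main}
For every $\eps>0$ there is an $\ell_0$ such that, whenever
$\ell_0\le\ell\le n/2$,
\[
f(n,\ell)=2^{n-1}+\frac M2\left(1+\gamma\,\frac{\ell}{n-\ell}\right)
\]
for some $\gamma$ with $|\gamma-1|\le\eps$.
\end{theorem}

This disproves the conjecture for all large $\ell$. If we ask only for a
counterexample then much simpler families will do, and they work from the
first open case onwards.

\begin{theorem}\label{t:small}
We have $f(n,3)>f(n,2)$ for all odd $n\ge5$, and $f(n,4)>f(n,2)$ for all
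$n\ge4$.
\end{theorem}

Theorem~\ref{t:main} is made up of the following two bounds. The first
halves the coefficient of $\ell$ in the bound of Katona and Nagy.

\begin{theorem}\label{t:upper}
If $\ell\ge1$ and $\ell+\sqrt{2\ell}<n$ then
\[
f(n,\ell)\le 2^{n-1}+\frac M2\cdot\frac{n}{n-\ell-\sqrt{2\ell}}.
\]
\end{theorem}

The second is where most of the work lies.

\begin{theorem}\label{t:lower}
For every $\eps>0$ there is an $\ell_0$ such that, whenever
$\ell_0\le\ell\le n/2$,
\[
f(n,\ell)\ge 2^{n-1}+\frac M2\left(1+(1-\eps)\frac{\ell}{n-\ell}\right).
\]
\end{theorem}

Let us check that these two bounds match.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:lower} gives $\gamma\ge1-\eps$. For the other inequality put
$x=\sqrt{2/\ell}$ and $\ell'=\ell+\sqrt{2\ell}=(1+x)\ell$. We may assume
that $x<1$, so $\ell'<2\ell\le n$ and Theorem~\ref{t:upper} applies. As
$n-\ell\ge\ell$, we have $n-\ell'\ge(1-x)(n-\ell)$. Hence
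\[
\frac{n}{n-\ell'}=1+\frac{\ell'}{n-\ell'}
\le1+\frac{1+x}{1-x}\cdot\frac{\ell}{n-\ell},
\]
and so $\gamma\le1+\eps$ when $\ell$ is large.
\end{proof}

The proof of Theorem~\ref{t:upper} indicates what a good construction must
look like. Consider the sets that lie in $\cA$ along with their
complements. We want nearly every one of these to be comparable with about
$\ell$ others, and we want their sizes to be within $o(\sqrt\ell)$ of $n/2$.
The conjectured extremal families satisfy the second condition but not the
first. To satisfy both, we let the size of a set depend on the number of
blocks it contains from a suitable collection of disjoint blocks. This
number is affected by about $\ell$ points, but it fluctuates by much less
than $\sqrt\ell$.

\subsection*{Layout of Paper}
Section~\ref{s:prelim} fixes notation and records two estimates for
binomial coefficients. Section~\ref{s:upper} contains the upper bound. In
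Section~\ref{s:lower} we describe a general way of building almost
intersecting families, and apply it twice to obtain the lower bound. The
examples for Theorem~\ref{t:small} are in Section~\ref{s:small}. We end
with a remark about larger $\ell$ and some questions.

\section{Notation and Preliminaries}\label{s:prelim}

We write $[n]=\{1,\ldots,n\}$, and $\cP(X)$ for the power set of $X$. An
\emph{up-set} is a family closed under taking supersets. A family $\cK$ is
\emph{convex} if $B\in\cK$ whenever $A\subset B\subset C$ and $A,C\in\cK$.
An \emph{edge} is a pair of sets $A\subset B$ with $|B|=|A|+1$. We say that
this edge goes \emph{up} from $A$ and \emph{down} from $B$.

Both of our bounds pass through families of the following kind.

\begin{defn}
A family $\cK$ is \emph{$\ell$-bounded} if every $A\in\cK$ has at most
$\ell$ subsets in $\cK$ and at most $\ell$ supersets in $\cK$, where $A$
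itself is counted each time.
\end{defn}

By Stirling's formula,
\begin{equation}\label{e:stirling}
\binom{R}{\lfloor R/2\rfloor}=2^R\sqrt{\frac{2}{\pi R}}\,\bigl(1+O(1/R)\bigr).
\end{equation}
We also need to know how quickly the binomial coefficients fall away from
the middle.

\begin{lemma}\label{l:binom}
For every positive integer $R$ and every integer $k$,
\[
\binom Rk\ge\binom{R}{\lfloor R/2\rfloor}\left(1-\frac{2(k-R/2)^2}{R}\right).
\]
\end{lemma}
\begin{proof}
The right-hand side is negative unless $0\le k\le R$. So by symmetry we may
take $k=\lceil R/2\rceil+j\le R$ with $j\ge0$. The ratio
$\binom Rk/\binom{R}{\lfloor R/2\rfloor}$ is then
\[
\prod_{i=1}^j\left(1-\frac{2i-1}{R/2+i}\right)
\qquad\text{or}\qquad
\prod_{i=1}^j\left(1-\frac{2i}{(R+1)/2+i}\right)
\]
according as $R$ is even or odd. All the factors lie in $[0,1]$, so these
products are at least $1-2j^2/R$ and $1-2j(j+1)/R$ respectively. In both
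cases this is at least $1-2(k-R/2)^2/R$.
\end{proof}

\section{Proof of Theorem~\ref{t:upper}}\label{s:upper}

We begin by passing from $\cA$ to its complementary pairs, as is done
in~\cite{KN}.

\begin{lemma}\label{l:kernel}
There is a convex $\ell$-bounded family $\cK\subset\cP([n])$ with
$f(n,\ell)\le2^{n-1}+|\cK|/2$.
\end{lemma}
\begin{proof}
Let $\cA$ be a $(\le\ell)$-almost intersecting family of size $f(n,\ell)$.
Suppose that we replace some $A\in\cA$ by a superset $A'\notin\cA$. Any set
disjoint from $A'$ is also disjoint from $A$, so the new family is again
$(\le\ell)$-almost intersecting. Each such compression increases
$\sum_{A\in\cA}|A|$, and so we may assume that $\cA$ is an up-set.

Let $\cK=\{A\in\cA:A^c\in\cA\}$. Looking at each complementary pair in turn
gives $|\cA|\le2^{n-1}+|\cK|/2$. The family $\cK$ is the intersection of an
up-set and a down-set, so it is convex. If $A\in\cK$ then every subset of
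$A$ in $\cK$ is a member of $\cA$ disjoint from $A^c\in\cA$, so there are
at most $\ell$ of these. As $\cK$ is closed under complementation, the same
bound holds for supersets.
\end{proof}

Next we bound the size of a convex family in terms of its number of edges.
This is a weighted form of Lubell's chain argument~\cite{Lubell}; counting
arguments of this type for families with few comparable pairs go back to
Katona and Tarj\'an~\cite{KT}.

\begin{lemma}\label{l:chain}
Suppose that $\cK\subset\cP([n])$ is convex and contains $e$ edges. Then
$|\cK|\le M+2e/n$.
\end{lemma}
\begin{proof}
Write $\beta_k=\binom nk$. Choose a maximal chain
$C_0\subset C_1\subset\cdots\subset C_n$ in $\cP([n])$ uniformly at random,
and let $I=\{k:C_k\in\cK\}$. A given $k$-set lies on the chain with
probability $1/\beta_k$, so $|\cK|=\E\sum_{k\in I}\beta_k$.

By convexity $I$ is an interval. The sequence $(\beta_k)$ is unimodal, so
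its minimum on any interval is attained at an end. Deleting such an end
repeatedly, until at most one term is left, shows that
\begin{equation}\label{e:interval}
\sum_{k\in I}\beta_k\le M+\sum_{k:\;k,k+1\in I}\min(\beta_k,\beta_{k+1}).
\end{equation}
An edge $A\subset B$ with $|A|=k$ lies on the chain with probability
\[
\frac{1}{(n-k)\beta_k}=\frac{1}{(k+1)\beta_{k+1}}.
\]
So each edge of $\cK$ contributes $1/\max(n-k,k+1)\le2/n$ to the
expectation of the right-hand side of~\eqref{e:interval}.
\end{proof}

An $\ell$-bounded family plainly has at most $\ell|\cK|$ edges. We can save
a factor of about two, since few sets can have many edges in both
directions.

\begin{lemma}\label{l:edges}
Suppose that $\cK$ is convex and $\ell$-bounded and contains $e$ edges.
Then $2e\le(\ell+\sqrt{2\ell})|\cK|$.
\end{lemma}
\begin{proof}
For $A\in\cK$, let $u(A)$ and $d(A)$ be the numbers of edges of $\cK$ going
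up from $A$ and down from $A$. Both are at most $\ell$, so
\[
u(A)+d(A)\le\ell+\min(u(A),d(A))\le\ell+\sqrt{u(A)d(A)}.
\]
The sum $\sum_{A\in\cK}u(A)d(A)$ counts triples $B\subset A\subset C$ in
$\cK$ with consecutive sizes. There are at most $\ell|\cK|$ choices for the
pair $(B,C)$, and each pair gives two choices for $A$. Hence this sum is at
most $2\ell|\cK|$, and the Cauchy--Schwarz inequality gives
\[
2e=\sum_{A\in\cK}\bigl(u(A)+d(A)\bigr)
\le\ell|\cK|+\sqrt{|\cK|\cdot2\ell|\cK|}.\qedhere
\]
\end{proof}

Now take $\cK$ as in Lemma~\ref{l:kernel}. By Lemmas~\ref{l:chain}
and~\ref{l:edges},
\[
|\cK|\le M+\frac{\ell+\sqrt{2\ell}}{n}\,|\cK|.
\]
Thus $|\cK|\le Mn/(n-\ell-\sqrt{2\ell})$, and Theorem~\ref{t:upper}
follows.\qed

\section{Proof of Theorem~\ref{t:lower}}\label{s:lower}

In this section we put $N=n-1$. Our first lemma is an approximate converse
to Lemma~\ref{l:kernel}. By giving up one point of the ground set we avoid
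having to make $\cK$ closed under complementation.

\begin{lemma}\label{l:lift}
Let $\cK\subset\cP([N])$ be a convex $\ell$-bounded family, all of whose
members have size less than $N/2$. Then $f(n,\ell)\ge2^{n-1}+|\cK|$.
\end{lemma}
\begin{proof}
Let $\cU$ be the up-set consisting of those subsets of $[N]$ that either
have size at least $N/2$ or contain a member of $\cK$. Let
$\cD=\cK\cup(\cP([N])\setminus\cU)$. Every member of $\cD$ has size less
than $N/2$. Define
\[
\cA=\{U\cup\{n\}:U\in\cU\}\cup\{[N]\setminus D:D\in\cD\}.
\]
Since $\cU\cup\cD=\cP([N])$ and $\cU\cap\cD=\cK$, we have
$|\cA|=2^{n-1}+|\cK|$.

Any two sets of the first kind share the point $n$. Any two of the second
kind meet, since each contains more than half of $[N]$. So the only
disjoint pairs in $\cA$ are the pairs $U\cup\{n\}$ and $[N]\setminus D$
with $U\subset D$. In such a pair $D\in\cU$, and hence $D\in\cK$. Also
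$|U|<N/2$, so $U$ contains a member of $\cK$, and convexity gives
$U\in\cK$. As $\cK$ is $\ell$-bounded, $\cA$ is $(\le\ell)$-almost
intersecting.
\end{proof}

We shall find $\cK$ inside a level set of a function.

\begin{defn}
A function $g\colon\cP([N])\to\Z$ is \emph{slow} if $g(B)\le g(A)+1$ for
every edge $A\subset B$. An edge for which equality holds is
\emph{rising}. A set is \emph{good} if at most $\ell-1$ rising edges go up
from it and at most $\ell-1$ rising edges go down from it.
\end{defn}

Note that a slow function may decrease by any amount along an edge. Given
a slow function $g$ and an integer $c$, let
\[
\cK_c=\bigl\{A\subset[N]:|A|-\lfloor g(A)/2\rfloor=c\bigr\}.
\]
The division by two prevents $\cK_c$ from containing a chain of three sets.

\begin{lemma}\label{l:half}
Let $g$ be slow. Then any family of good sets in $\cK_c$ is convex and
$\ell$-bounded.
\end{lemma}
\begin{proof}
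Suppose that $A,B\in\cK_c$, with $A\subset B$ and $|B\setminus A|=j\ge1$.
Then $g(B)\le g(A)+j$, and so
\[
j=\lfloor g(B)/2\rfloor-\lfloor g(A)/2\rfloor\le\lceil j/2\rceil.
\]
This forces $j=1$ and $g(B)=g(A)+1$. Thus every comparable pair of distinct
sets in $\cK_c$ is a rising edge, and both assertions follow.
\end{proof}

Fix $0<\eps<1$. By Lemmas~\ref{l:lift} and~\ref{l:half}, it is enough to
find a slow function $g$ and an integer $c$ for which $\cK_c$ contains at
least
\begin{equation}\label{e:target}
\frac M2\left(1+(1-\eps)\frac{\ell}{n-\ell}\right)
\end{equation}
good sets of size less than $N/2$. We use different functions according as
$\ell\le\delta n$ or $\ell>\delta n$, where $\delta=\delta(\eps)>0$ is
chosen in the first case.

\subsection*{Case 1: \textnormal{$\ell\le\delta n$}}

Here $\ell$ may be constant, so the term we are trying to gain may be only
of order $M/n$. We therefore cannot afford to discard even a small
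proportion of $\cK_c$, and we shall arrange that every set is good.

Fix an integer $w\ge25$ such that
\[
\frac{w-5\sqrt w}{w+3}\ge1-\frac\eps4.
\]
We take $\delta\le2^{-w-2}$ to be small, and $\ell_0$ to be large, in terms
of $w$ and $\eps$. Put
\[
\lambda=\left\lfloor\frac{\ell}{w+3}\right\rfloor,\qquad
m=w2^w\lambda,\qquad r=\bigl\lceil w^{1/4}\sqrt\lambda\,\bigr\rceil.
\]
Then $m\le2^w\ell\le n/4$. Divide $[m]$ into $2^w\lambda$ blocks of size
$w$, as in the `tribes' example of Ben-Or and Linial~\cite{BL}. For a set
$A$, let $s(A)$ be the number of blocks contained in $A$, and let $t(A)$ be
the number of blocks having at most one point outside $A$. Both functions
are increasing and depend only on $A\cap[m]$. For a uniformly random set
they are binomially distributed, with means $\lambda$ and $(w+1)\lambda$.

Let
\[
\psi(x)=\min\bigl(\max(x-\lambda+r,\,0),\,2r\bigr),
\]
so that $\psi(x+1)-\psi(x)$ is $1$ for integers $\lambda-r\le x<\lambda+r$
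and is $0$ for all other integers. Call $A$ \emph{crowded} if
$t(A)>(w+2)\lambda$, and define
\[
g(A)=\begin{cases}
0&\text{if $A$ is crowded,}\\
\psi(s(A))&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{l:good}
The function $g$ is slow, and every set is good.
\end{lemma}
\begin{proof}
Consider an edge $A\subset B$. If $B$ is crowded then $g(B)=0\le g(A)$. If
not, then $A$ is not crowded either, and $s(B)\le s(A)+1$ because the
blocks are disjoint. So $g$ is slow. Moreover, if the edge is rising then
$A$ is not crowded, the point of $B\setminus A$ completes a block, and
$s(B)\le\lambda+r$.

Thus the rising edges going up from a set $A$ complete different blocks,
and if there are any then there are at most $t(A)\le(w+2)\lambda$ of them.
Similarly, if there are any rising edges going down from a set $B$ then
there are at most $ws(B)\le w(\lambda+r)$ of them. This too is at most
$(w+2)\lambda$, as $\lambda$ is large in terms of $w$. Finally,
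$(w+2)\lambda\le\ell-1$.
\end{proof}

Write $h=\lfloor g/2\rfloor$, so that $0\le h\le r$, and take
$c=\lfloor N/2\rfloor-r-1$. Then every set in $\cK_c$ has size less than
$N/2$, and it remains only to count these sets. The gain will come from
the correlation between $h$ and size.

From now on let $B$ be a uniformly random subset of $[m]$, and let
$Y=|B|-m/2$. Thus $\E Y=0$ and $\E Y^2=m/4$. We write $O_w$ when the
implied constant may depend on $w$.

\begin{lemma}\label{l:cov}
$\E\bigl(Yh(B)\bigr)\ge\frac14(w-2\sqrt w)\lambda-O_w(\sqrt\lambda)$.
\end{lemma}
\begin{proof}
We first ignore both the rounding and the crowded sets. Writing $Y$ as a
sum over the points of $[m]$ gives
\[
\E\bigl(Y\psi(s(B))\bigr)=\frac14\sum_{i\in[m]}
\E\Bigl(\psi\bigl(s(B\cup\{i\})\bigr)-\psi\bigl(s(B\setminus\{i\})\bigr)\Bigr).
\]
The difference on the right is $0$ or $1$. It is $1$ exactly when two
independent events both occur. One is that $B$ contains the rest of the
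block of $i$, and this has probability $2^{1-w}$. The other is that the
number $s'$ of other blocks contained in $B$ satisfies
$\lambda-r\le s'<\lambda+r$. Now $s'$ has mean $\lambda-2^{-w}$ and
variance at most $\lambda$. By Chebyshev's inequality, the second event has
probability at least $1-\lambda/(r-1)^2\ge1-2/\sqrt w$. Hence
\[
\E\bigl(Y\psi(s(B))\bigr)\ge\frac m4\,2^{1-w}\left(1-\frac2{\sqrt w}\right)
=\frac12(w-2\sqrt w)\lambda.
\]

Now let $\rho=\frac12\psi(s(B))-h(B)$. We have $0\le\rho\le\frac12$ if $B$
is not crowded, and $0\le\rho\le r$ always. By Chebyshev's inequality
again, $B$ is crowded with probability at most $(w+1)/\lambda$. So
\[
\E\rho^2\le\frac14+\frac{(w+1)r^2}{\lambda}=O_w(1).
\]
The Cauchy--Schwarz inequality gives
$|\E(Y\rho)|=O_w(\sqrt m)=O_w(\sqrt\lambda)$, and the lemma follows.
\end{proof}

Let $R=N-m$, and note that $R\ge n/2$. A set meeting $[m]$ in $B$ lies in
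$\cK_c$ precisely when it has $c+h(B)-|B|$ points outside $[m]$. This
number equals $R/2+Z-Y$, where $Z=h(B)+c-N/2$. So by Lemma~\ref{l:binom},
\[
|\cK_c|\ge2^m\binom{R}{\lfloor R/2\rfloor}
\left(1-\frac{2\,\E(Y-Z)^2}{R}\right).
\]
We have $|Z|\le r+2$, so $\E Z^2\le\sqrt w\,\lambda+O_w(\sqrt\lambda)$.
Also $\E(YZ)=\E(Yh(B))$. Therefore Lemma~\ref{l:cov} gives
\begin{align*}
2\,\E(Y-Z)^2&=\frac m2-4\,\E\bigl(Yh(B)\bigr)+2\,\E Z^2\\
&\le\frac m2-(w-4\sqrt w)\lambda+O_w(\sqrt\lambda)\\
&\le\frac m2-(w-5\sqrt w)\lambda.
\end{align*}
On the other hand, by~\eqref{e:stirling},
\[
2^m\binom{R}{\lfloor R/2\rfloor}
=\frac M2\sqrt{\frac nR}\,\bigl(1+O(1/n)\bigr)
\ge\frac M2\left(1+\frac m{2n}\right)\bigl(1-O(1/n)\bigr).
\]
We multiply these estimates, using $1/R=1/n+O(m/n^2)$. The two terms
$m/2n$ cancel, leaving
\[
|\cK_c|\ge\frac M2\left(1+\frac{(w-5\sqrt w)\lambda}{n}
-O\!\left(\frac1n+\frac{m^2}{n^2}\right)\right),
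\]
where the implied constant is absolute.

By our choice of $w$ we have $(w-5\sqrt w)\lambda\ge(1-\eps/4)\ell-w$.
Also $m^2/n^2\le4^w\delta\ell/n$. So for $\delta$ small enough and $\ell_0$
large enough,
\[
|\cK_c|\ge\frac M2\left(1+\Bigl(1-\frac\eps2\Bigr)\frac\ell n\right).
\]
We may assume that $\delta\le\eps/2$. Then
$\ell/n\ge(1-\eps/2)\ell/(n-\ell)$, and so $|\cK_c|$ is at
least~\eqref{e:target}.

\subsection*{Case 2: \textnormal{$\delta n<\ell\le n/2$}}

There is no longer room for the blocks used above. However, we may now
discard a proportion $o(1)$ of our sets, and we need not say explicitly
which $c$ to take. All asymptotic notation in this case refers to
$n\to\infty$ with $\eps$ and $\delta$ fixed, and is uniform in $\ell$.
Since $n\ge2\ell_0$, we may assume that $n$ is large.

Put $\eta=\eps\delta/8$ and $\theta=2(\ell/n-\eta)$, so that $0<\theta<1$.
Divide $[N]$ as equally as possible into $T=\lceil n^{1/3}\rceil$ parts
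$J_1,\ldots,J_T$, and define
\[
g(A)=\sum_{i=1}^T\bigl\lfloor\theta|A\cap J_i|\bigr\rfloor.
\]
This function is slow, and it satisfies
\begin{equation}\label{e:linear}
\theta|A|-T\le g(A)\le\theta|A|.
\end{equation}

\begin{lemma}\label{l:most}
All but $O(n^{-1/3}2^N)$ subsets of $[N]$ are good.
\end{lemma}
\begin{proof}
Fix a point of $J_i$, and choose a uniformly random edge that adds this
point. The probability that it is rising is
\[
\E\bigl(\lfloor\theta(X+1)\rfloor-\lfloor\theta X\rfloor\bigr)
=\theta+\E\{\theta X\}-\E\{\theta(X+1)\},
\]
where $X\sim\mathrm{Binom}(|J_i|-1,\frac12)$ and the braces denote
fractional parts. The total variation distance between $X$ and $X+1$ is
the largest point probability of $X$, which is
$O(|J_i|^{-1/2})=O(n^{-1/3})$. So the edge is rising with probability
$\theta+O(n^{-1/3})$.

It follows that the number of rising edges going up from a uniformly random
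set has mean
\[
\frac{\theta N}{2}+O(n^{2/3})=\ell-\eta n+O(n^{2/3}).
\]
This number is a sum of $T$ independent terms, one for each part, and the
$i$th term lies between $0$ and $|J_i|$. So its variance is $O(n^{5/3})$.
By Chebyshev's inequality it exceeds $\ell-1$ with probability
$O(n^{-1/3})$. The number of rising edges going down has the same mean and
the same bound on its variance, and is dealt with in the same way.
\end{proof}

Let $L=\lceil n^{2/5}\rceil$, and consider the sets whose size is one of
the $L$ largest integers less than $N/2$. By Lemma~\ref{l:binom}
and~\eqref{e:stirling} there are $(1+o(1))LM/2$ of these. This is of order
$n^{-1/10}2^N$, so by Lemma~\ref{l:most} all but a proportion $o(1)$ of
them are good.

By~\eqref{e:linear}, the quantity $|A|-\lfloor g(A)/2\rfloor$ differs from
$(1-\theta/2)|A|$ by at most $T$. Since $T=o(L)$, it takes at most
$(1+o(1))(1-\theta/2)L$ values on the sets we are considering. Hence for
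some $c$ the number of good sets in $\cK_c$ of size less than $N/2$ is at
least
\[
(1-o(1))\,\frac M2\cdot\frac1{1-\ell/n+\eta}
\ge\frac M2\left(1+\frac{\ell}{n-\ell}-4\eta-o(1)\right),
\]
where we have used $1-\ell/n\ge\frac12$. For large $n$ we have
\[
4\eta+o(1)\le\eps\delta\le\frac{\eps\ell}{n-\ell},
\]
and so once again we have reached~\eqref{e:target}. This proves
Theorem~\ref{t:lower}.\qed

\section{Small Values of $\ell$}\label{s:small}

\begin{proof}[Proof of Theorem~\ref{t:small}]
First suppose that $n=2k+1\ge5$. Let $\cA$ consist of all sets of size at
least $k+1$, together with those $k$-sets that contain at most one point of
$[3]$. A set of size at least $k+1$ can be disjoint from no member of
$\cA$ other than its complement. A $k$-set $A\in\cA$ is disjoint from
$A^c$, and any other member disjoint from $A$ is obtained by deleting one
point from $A^c$. As $A^c$ contains at least two points of $[3]$, at most
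two such deletions give a member of $\cA$. So $\cA$ is $(\le3)$-almost
intersecting. We have
\begin{align*}
|\cA|-2^{n-1}&=\binom{2k-2}{k}+3\binom{2k-2}{k-1}\\
&>\binom{2k-2}{k}+2\binom{2k-2}{k-1}+\binom{2k-2}{k-2}=\binom{2k}{k},
\end{align*}
and therefore $f(n,4)\ge f(n,3)>f(n,2)$.

Now suppose that $n=2k\ge4$, and let
\[
\cA=\{A\subset[n]:|A\cap[n-2]|\ge k-1\}.
\]
Two disjoint members of $\cA$ must meet $[n-2]$ in complementary sets, so
$\cA$ is $(\le4)$-almost intersecting. Its size is
\[
2^{n-1}+2\binom{2k-2}{k-1}=2^{n-1}+\frac{n}{n-1}\cdot\frac M2>f(n,2).
\qedhere
\]
\end{proof}

\section{Concluding Remarks and Open Questions}

Theorem~\ref{t:main} stops at $\ell=n/2$, where it gives
$f(n,\ell)=2^{n-1}+(1+o(1))M$. In fact this formula then stays valid for as
long as $\ell=o(n^2)$. The lower bound is clear, since $f(n,\ell)$ is
increasing in $\ell$. For the upper bound we repeat the proof of
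Lemma~\ref{l:chain}, but stop deleting when at most two terms are left.
In place of~\eqref{e:interval} we obtain
\[
\sum_{k\in I}\beta_k\le2M+\sum_{k:\;k,k+2\in I}\min(\beta_k,\beta_{k+2}).
\]
A pair $A\subset B$ in $\cK$ with $|A|=k$ and $|B|=k+2$ contributes
$1/\binom{\max(n-k,\,k+2)}{2}\le8/n^2$ to the expectation, and there are at
most $\ell|\cK|$ such pairs. So $|\cK|\le2M+8\ell|\cK|/n^2$, which gives
$|\cK|\le(2+o(1))M$ as required. We do not know what happens in the next
range.

\begin{question}
Suppose that $\ell=an^2$, where $0<a<1/8$ is fixed. What is the asymptotic
value of $(f(n,\ell)-2^{n-1})/M$?
\end{question}

At the other end of the range, our results are sharp only as
$\ell\to\infty$, and they do not give the exact value of $f(n,\ell)$ for
any $\ell\ge3$. In particular, Theorem~\ref{t:small} says nothing about
$\ell=3$ when $n$ is even. This is the only part of the conjectured formula
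that remains undecided.

\begin{question}
Is it true that $f(n,3)=f(n,2)$ for all sufficiently large even~$n$?
\end{question}

\end{document}
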